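# Rigidity of bounded binomial complexity: collinear morphisms, fixed points, and the Thue–Morse word

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigo, Stipulanti and Whiteland proved that a morphism turns bounded $k$-binomial complexity into bounded $(k+1)$-binomial complexity exactly when it is Parikh-collinear. We determine the morphisms that gain any prescribed number of levels. We then show that, for uniformly recurrent words, such morphisms are the only source of bounded binomial complexity above the abelian level. The key is a rigidity theorem valid for every infinite word, which gives $\sup_n b^k(n)\le(\liminf_n b^{k+1}(n))^2$. For a fixed point of a growing morphism, we show that either all binomial complexities are bounded or the $2$-binomial complexity tends to infinity, and a rank condition tells which. Finally, we remove the recurrence hypothesis from their characterization of the words with the binomial complexities of the Thue–Morse word.

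## 1. Introduction

Alphabets are finite, and *aperiodic* means not ultimately periodic. We write $x[i,j)=x_i\cdots x_{j-1}$, and $\Psi(u)$ for the Parikh vector of $u$.

Let $\binom uw$ count the occurrences of $w$ as a scattered subword of $u$. For $k\ge1$, write $u\sim_k v$ if $\binom uw=\binom vw$ whenever $|w|\le k$. Write $u\sim_0v$ if $|u|=|v|$. The *$k$-binomial complexity* $b_x^k(n)$ of an infinite word $x$ is the number of $\sim_k$-classes of its factors of length $n$ [3]. When applying a morphism to infinite words, we consider only words whose image is infinite.

Let $\varphi:0\mapsto01,\ 1\mapsto10$, and let $\mathbf t=\varphi^\omega(0)$ be the Thue–Morse word.

### Previous results

A morphism is *Parikh-collinear* if the Parikh vectors of the images of the letters are collinear. Numbering for [1] follows its arXiv version.

* **Morphisms.** For each $k\ge0$, a morphism maps all words with bounded $b^k$ to words with bounded $b^{k+1}$ if and only if it is Parikh-collinear [1, Thm. 3.5]. The case $k=0$ is due to Cassaigne, Richomme, Saari and Zamboni [2]. Manvel et al. [4] showed that if all $f(a)$ are $\sim_h$-equivalent, then $u\sim_kv$ implies $f(u)\sim_{k+h}f(v)$. Characterizing the non-uniform morphisms with this property is posed as a problem in [1, Rem. 3.10], where condition (1) below is observed to be necessary.

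* **Fixed points.** Fixed points of Parikh-collinear morphisms have bounded $b^k$ for every $k$ [1, Cor. 3.6]. This extends a theorem of Rigo and Salimov [3].

* **Thue–Morse.** If $y$ is aperiodic and binary, every suffix $x$ of $\varphi^k(y)$ satisfies $b_x^j=b_{\mathbf t}^j$ for $1\le j\le k$ [1, Thm. 4.2]. The converse is known for *recurrent* $x$ [1, Thm. 5.2], and for aperiodic $x$ when $k=1$ [5].

Later work treats generalized Thue–Morse words [7], automaticity of abelian complexity [8], and words whose binomial and factor complexities coincide [9]. To my knowledge, the results above remain the best known on these three questions.

### New results

Call a morphism $f$ **$h$-collinear** if
$$f(a)^{|f(b)|}\sim_h f(b)^{|f(a)|}\quad\text{for all letters }a,b.\tag{1}$$
Thus $1$-collinear means Parikh-collinear, and [1, Thm. 3.5] is the case $h=1$ of our first theorem.

**Theorem A.** *Fix $h\ge1$ and $k\ge0$. For a morphism $f$, the following are equivalent.*

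1. *$f$ is $h$-collinear.*
2. *$f$ maps every word with bounded $b^k$ to a word with bounded $b^{k+h}$.*

*If $k\ge1$, they are also equivalent to:*

3. *$u\sim_kv$ implies $f(u)\sim_{k+h}f(v)$.*

The next theorem goes in the opposite direction and extracts structure from boundedness. Let $S(m)$ be the least length of two distinct $\sim_m$-equivalent words.

**Theorem B.** *Let $x$ be any infinite word, let $k\ge1$, and suppose that $C=\liminf_n b_x^{k+1}(n)$ is finite.*

1. *We have $b_x^k(n)\le C^2$ for all $n$, and the letter frequencies of $x$ exist and are rational.*
2. *If $x$ is uniformly recurrent, some suffix of $x$ is the image of a word under a $k$-collinear morphism.*
3. *If $x$ is aperiodic, then $C\ge S(k+1)/2$. On the other hand, some aperiodic word has $b^{k+1}(n)\le4S(k+1)$ for all $n$.*

By Theorems A and B, a uniformly recurrent word has all its binomial complexities bounded if and only if, for every $k$, some suffix of it is an image under a $k$-collinear morphism. Part 3 is a Morse–Hedlund theorem for binomial complexity, sharp up to a factor of $8$.

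Next, let $\sigma:A^*\to A^*$ be *growing*, meaning that $|\sigma^n(a)|\to\infty$ for every letter $a$. Let $M$ be its incidence matrix, and let $x=\sigma(x)$ be an infinite word containing every letter of $A$. A factor is *recurrent* if it occurs infinitely often. Let $B$ be the set of recurrent letters.

Form a graph $\Gamma$ by taking one directed edge for each $a\in B$, and gluing the end of $a$ to the start of $b$ whenever $ab$ is recurrent. Let $H\subseteq\mathbb Q^B\subseteq\mathbb Q^A$ be its cycle space, that is, the space of edge weightings whose inflow equals outflow at each vertex.

**Theorem C.** *In this setting, the following are equivalent.*

1. *$\liminf_n b_x^2(n)<\infty$.*
2. *$b_x^k$ is bounded for every $k$.*
3. *$\dim M^{|A|}H\le1$.*

*If $\sigma$ is primitive, they are also equivalent to:*

4. *$b_x^1$ is bounded and the letter frequencies are rational.*

*If $x$ is binary and aperiodic, conditions 1–3 hold if and only if $\sigma$ is Parikh-collinear.*

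For growing morphisms, this replaces the sufficient condition of [1, Cor. 3.6] by a necessary and sufficient one.

**Theorem D.** *Let $x$ be an aperiodic binary word and let $k\ge1$. The following are equivalent.*

1. *$b_x^j=b_{\mathbf t}^j$ for $1\le j\le k$.*
2. *$b_x^j(n)=b_{\mathbf t}^j(n)$ for $1\le j\le k$ and all sufficiently large $n$.*
3. *$x$ is a suffix of $\varphi^k(y)$ for some binary word $y$.*

A recurrent word satisfying condition 1 is aperiodic. So Theorem D strengthens [1, Thm. 5.2] in two ways: recurrence is dropped, and equality is needed only at large lengths.

## 2. Algebraic preliminaries

We use the Magnus map and basic facts on free Lie algebras [11]. The link between $\sim_2$ and free nilpotent groups appears in [12].

Let $T_k$ be the free associative algebra $\mathbb R\langle A\rangle$ modulo the words of length greater than $k$. Let $\mathfrak g_k\subset T_k$ be the Lie algebra generated by the letters. By the Baker–Campbell–Hausdorff formula, $G_k=\exp\mathfrak g_k$ is a group. It is nilpotent of class at most $k$, and $\log:G_k\to\mathfrak g_k$ is a bijection.

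An identity holds *at level $k$* if it holds after truncation to $T_k$. An element has *order at least $r$* if its components of degree less than $r$ vanish.

Define a homomorphism $\mu$ on the free group over $A$ by $\mu(a)=e^a$. We have $\prod_i(1+u_i)=\sum_w\binom uw w$, and $a\mapsto e^a-1$ defines an automorphism of $T_k$. Hence, for $k\ge1$,
$$u\sim_kv\iff\mu(u)=\mu(v)\text{ at level }k.$$

For $g\in G_k$, let its *length* $|g|$ be the sum of the coefficients of the letters in $g$. Length is additive, and $|\mu(u)|=|u|$ for words $u$. If $|g|\ne0$, the *direction* of $g$ is
$$\operatorname{dir}g=\frac{\log g}{|g|}.$$
The direction of a nonempty word $u$ is that of $\mu(u)$. Condition (1) says exactly that all nonempty $f(a)$ have the same direction at level $h$.

For words of equal length, the following lemma is a theorem of Whiteland [10]. We need it for group elements.

**Lemma 1.** *Let $k\ge1$. Two elements of $G_{k+1}$ of nonzero length commute if and only if they have the same direction at level $k$.*

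*Proof.* Let $Z,Z'$ be the directions, and put $D=Z'-Z$. Since $\exp$ and $\log$ are given by polynomials in $T_{k+1}$, the elements commute if and only if $[Z,D]=0$. This holds if $D$ vanishes at level $k$.

Otherwise, let $D_r\neq0$ be the lowest component of $D$, of degree $r\le k$, and let $z$ be the linear part of $Z$. The component of $[Z,D]$ of degree $r+1$ is $[z,D_r]$. Suppose it is zero. After a linear change of variables $z$ is a letter, and a homogeneous polynomial commuting with a letter is a multiple of a power of that letter. So $D_r=cz^r$.

Now substitute $1$ for every original letter. Then $z$ becomes $1$. The element $D_r$ becomes $0$, by the normalization of directions if $r=1$, and because it is a combination of brackets if $r\ge2$. Thus $c=0$, a contradiction. ∎

**Lemma 2.** *Suppose that $u\sim_mv$ and $u\not\sim_{m+1}v$, where $m\ge0$. Two products of $n$ blocks from $\{u,v\}$ are $\sim_{m+1}$-equivalent if and only if they use $v$ equally often.*

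*Proof.* At level $m+1$ we have $\mu(v)=\mu(u)(1+\delta)$, where $\delta\ne0$ is homogeneous of degree $m+1$ and hence central. A product using $v$ exactly $r$ times has image $\mu(u)^n(1+r\delta)$. ∎

By induction, Lemma 1 recovers Ochsenschläger's theorem that $\varphi^j(0)\sim_j\varphi^j(1)$ and $\varphi^j(0)\not\sim_{j+1}\varphi^j(1)$. So Lemma 2 applies to this pair.

## 3. Proof of Theorem A

The counting argument and the form of the test word below are taken from [1]. Put $K=\max_a|f(a)|$. Every factor of $f(x)$ has the form $pf(u)s$, where $u$ is a factor of $x$ and $|p|,|s|\le K$.

**1 ⇒ 2 for $k=0$.** At level $h$ we have $\mu(f(u))=e^{|f(u)|Z}$, where $Z$ is the common direction. So the class of a factor $pf(u)s$ of given length depends only on $p$ and $s$.

**1 ⇒ 3 for $k\ge1$.** Work at level $k+h$. Let $\Phi$ be the algebra homomorphism with $\Phi(a)=\log\mu(f(a))$. Then $\Phi(\log\mu(u))=\log\mu(f(u))$ for every word $u$. By hypothesis,
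$$\Phi(a)=|f(a)|Z+Y_a,$$
where $Z$ is independent of $a$ and has order at least $1$, and $Y_a$ has order at least $h+1$.

Apply $\Phi$ to an iterated bracket of $r\ge2$ letters and expand multilinearly. The term involving only $Z$ vanishes, so the image has order at least $r+h$. If $u\sim_kv$, then $\log\mu(u)-\log\mu(v)$ is a combination of brackets of at least $k+1\ge2$ letters. Its image therefore vanishes at level $k+h$.

**3 ⇒ 2 for $k\ge1$.** Let $b_x^k$ be bounded. Then $b_x^1$ is bounded. Letter counts in a sliding window change by at most one per step, so the Parikh vectors of equally long factors are at bounded distance. Hence the lengths of their images differ by at most a constant $c$. In particular, the image of any factor of length $d$ has length at least $|f(x[0,d))|-c$, which tends to infinity with $d$.

Suppose that $pf(u)s$ and $p'f(u')s'$ have equal length and $|u'|=|u|+d$. The image of the last $d$ letters of $u'$ has length at most $2K+c$, so $d$ is bounded. For each length there are thus boundedly many choices of $p$, $s$ and the $\sim_k$-class of $u$. By condition 3, these determine the $\sim_{k+h}$-class of $pf(u)s$.

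**2 ⇒ 1.** Suppose that (1) fails for $a,b$. Define
$$u_0=a^{|f(b)|},\quad v_0=b^{|f(a)|},\quad u_{j+1}=u_jv_j,\quad v_{j+1}=v_ju_j.$$
The words $f(u_j)$ and $f(v_j)$ have the same positive length. By induction, Lemma 1 gives $f(u_j)\not\sim_{j+h}f(v_j)$ for $j\ge0$, and $u_j\sim_jv_j$ for $j\ge1$.

Let $x=\prod_{n\ge1}u_k^nv_k^n$. Then $b_x^k$ is bounded. This is trivial for $k=0$. For $k\ge1$ it follows from the first part, because $x$ is an image under the $k$-collinear morphism $0\mapsto u_k,\ 1\mapsto v_k$.

Apply Lemma 2 with the largest $m<k+h$ such that $f(u_k)\sim_mf(v_k)$. It shows that the factors $f(u_k)^{n-r}f(v_k)^r$, $0\le r\le n$, are pairwise $\sim_{k+h}$-inequivalent. So $b_{f(x)}^{k+h}$ is unbounded. ∎

**Example.** The morphism $f:0\mapsto01100,\ 1\mapsto(10010)^2$ is $2$-collinear. It is not a composition $g_1g_2$ of two Parikh-collinear morphisms. Otherwise every nonempty $g_1(c)$ would have length divisible by $5$, so $g_2(0)$ would contain exactly one letter not erased by $g_1$. Collinearity of $g_2$ would then make $f(1)$ a power of $f(0)$. This confirms the suspicion expressed in [1, Rem. 3.10].

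## 4. Proof of Theorem B

Given $Z\in\mathfrak g_k$, define the *states* of $x$ by
$$r_n=e^{-nZ}\mu(x[0,n))\in G_k.$$
Then
$$\mu(x[i,i+n))=r_i^{-1}e^{nZ}r_{i+n}.\tag{2}$$
In particular, if there are at most $C$ distinct states, then $b_x^k\le C^2$.

**Proposition 3.** *If $C=\liminf_n b_x^{k+1}(n)$ is finite, then for some $Z\in\mathfrak g_k$ the word $x$ has at most $C$ distinct states.*

*Proof.* By a diagonal argument, choose $n_1<n_2<\cdots$ with $b_x^{k+1}(n_t)=C$ such that, as $t\to\infty$:

* for each $i$, the letter $x_{n_t+i}$ is eventually constant;
* for each $i,j$, the truth value of $x[i,i+n_t)\sim_{k+1}x[j,j+n_t)$ is eventually constant.

Write $i\approx j$ if the latter statement is eventually true. This is an equivalence relation on $\mathbb N$ with at most $C$ classes.

Put $P_i=\mu(x[0,i))\in G_{k+1}$. Let $i<j$ with $i\approx j$, take $s<t$ both sufficiently large, and put $Q=P_{n_t}P_{n_s}^{-1}$. Since $x[n_s,n_s+j)=x[n_t,n_t+j)$, we have $P_{n_t+l}=QP_{n_s+l}$ for $0\le l\le j$. Hence
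$$\mu(x[l,l+n_t))\,\mu(x[l,l+n_s))^{-1}=P_l^{-1}QP_l .$$
The left side is the same for $l=i$ and $l=j$. Therefore $P_jP_i^{-1}$ commutes with $Q$. Both have positive length, so Lemma 1 gives
$$\operatorname{dir}(P_jP_i^{-1})=\operatorname{dir}Q\quad\text{at level }k.$$

The same $s,t$ can be used for any two such pairs $(i,j)$. Thus all these elements $P_jP_i^{-1}$ have one common direction $Z$ at level $k$. For this $Z$, the relation $i\approx j$ implies $P_j=e^{(j-i)Z}P_i$ at level $k$, that is, $r_i=r_j$. ∎

Fix this $Z$, let $z$ be its linear part, and let $\Sigma$ be the set of states.

**Part 1.** The bound follows from (2). At level $1$, we see that $\Psi(x[0,n))-nz$ takes finitely many values. So $z$ is the frequency vector. A repeated state $r_i=r_j$ gives $z=\Psi(x[i,j))/(j-i)$, which is rational.

For the other two parts, let words act on $G_k$ by the bijections $r\cdot u=e^{-|u|Z}r\mu(u)$. Then $r_n\cdot x_n=r_{n+1}$, and for nonempty $u$,
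$$r\cdot u=r\quad\Longrightarrow\quad\operatorname{dir}u=r^{-1}Zr\ \text{ at level }k.\tag{3}$$

**Part 2.** For a factor $w$, let $D(w)$ be the set of $r\in\Sigma$ such that $r\cdot w'\in\Sigma$ for every prefix $w'$ of $w$. This set is nonempty. Choose a nonempty factor $w$ minimizing $|D(w)|$, and fix $r\in D(w)$.

Cut $x$ at the starting positions of the occurrences of $w$, obtaining $x=pu_1u_2\cdots$. By uniform recurrence, there are finitely many distinct return words $u_i$.

For each such word $u$, the word $uw$ is a factor with prefix $w$. So $D(uw)\subseteq D(w)$, with equality by minimality. Also $D(uw)\cdot u\subseteq D(w)$. Thus $u$ permutes $D(w)$, and $r\cdot u^m=r$ for some $m\ge1$. By (3), $\operatorname{dir}u=\operatorname{dir}u^m=r^{-1}Zr$. The morphism whose letter images are the return words is therefore $k$-collinear.

**Part 3.** The labelled edges $r_n\xrightarrow{x_n}r_{n+1}$ that are used infinitely often form a strongly connected graph with at most $C$ vertices. Since $x$ is aperiodic, some vertex has two outgoing edges, necessarily with different labels. Extend them to closed walks of length at most $C$, with labels $u$ and $v$.

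By (3) and Lemma 1, $uv\sim_{k+1}vu$. These words begin with different letters, so $S(k+1)\le2C$.

For the upper bound, take an aperiodic concatenation of two distinct $\sim_{k+1}$-equivalent blocks of length $S(k+1)$. The class of a factor of given length is determined by its starting position modulo $S(k+1)$ and by the first and last blocks it meets. ∎

## 5. Proof of Theorem C

The graph $\Gamma$ is a version of the Anderson–Putnam complex [13], and the first step produces a coboundary in the spirit of Host [14]. The implication 2 ⇒ 1 is trivial, and 1 ⇒ 4 follows from Theorem B.

### 1 ⇒ 3, and 4 ⇒ 3 for primitive $\sigma$

In both cases the frequency vector $z$ is rational and $\Psi(x[0,n))-nz$ takes finitely many values. Under condition 1 this was shown in Section 4. Under condition 4, the number $nz_a$ lies between the least and greatest counts of $a$ in factors of length $n$. So these vectors are bounded, and they have a common denominator.

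It follows that each letter of $B$ has positive frequency and occurs in every long enough factor. Also, the Parikh vectors of all factors have finite image in $W=\mathbb Q^A/\mathbb Qz$. Note that $\sigma$ maps recurrent factors to recurrent factors.

The vectors $M\Psi(x[0,n))$ are Parikh vectors of prefixes, so they stay at bounded distance from the line $\mathbb Rz$. Dividing by $n$ gives $Mz\in\mathbb Qz$. Thus $M$ acts on $W$. It has only finitely many distinct powers there, because every $\sigma^n(a)$ is a factor.

Choose $m\ge1$ such that $M^m$ is idempotent on $W$ and, with $\tau=\sigma^m$, every $\tau(a)$ contains all letters of $B$. Let $\eta(w)\in W$ be the class of $M^m\Psi(w)$. Then $\eta$ is additive, takes finitely many values on factors, and satisfies $\eta\circ\tau=\eta$.

For $a,b\in B$, consider the nonempty finite set
$$J(a,b)=\{\eta(w): wb\text{ is a prefix of }\tau^n(a)\text{ for some }n\ge1\}.$$
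If $wb$ is a prefix of $\tau^n(a)$ and $w'c$ is a prefix of $\tau^{n'}(b)$, then $\tau^{n'}(w)w'c$ is a prefix of $\tau^{n+n'}(a)$. Hence
$$J(a,b)+J(b,c)\subseteq J(a,c).$$
The set $J(a,a)$ is finite and closed under addition, so it equals $\{0\}$. Since $J(a,b)+J(b,a)=\{0\}$, every $J(a,b)$ is a singleton. Therefore $J(a,b)=\{g(b)-g(a)\}$ for some function $g:B\to W$.

Put $\delta(a,b)=g(a)+\eta(a)-g(b)$. It has two properties.

* If $ab$ occurs inside some $\tau^n(c)$ with $c\in B$, then $\delta(a,b)=0$. This follows by comparing the prefixes that precede $a$ and $b$.
* If $a'$ is the last letter of $\tau^n(a)$ and $b'$ is the first letter of $\tau^n(b)$, then $\delta(a',b')=\delta(a,b)$. Indeed, $g(a')-g(a)=\eta(a)-\eta(a')$ and $g(b')=g(b)$.

We claim that $\delta(a,b)=0$ for every recurrent factor $ab$. If $\sigma$ is primitive, this follows from the first property, since $B=A$ and $x=\lim\tau^n(x_0)$.

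In general, assume condition 1 and suppose that $\delta(a,b)\ne0$. Given $N$, choose $n$ so that $\tau^n(a)$ and $\tau^n(b)$ both have length at least $N$. For $1\le t<N$, let $w=w_0\cdots w_{N-1}$ be the window of $\tau^n(a)\tau^n(b)$ having exactly $t$ letters in $\tau^n(b)$. Telescoping gives
$$\eta(w_0\cdots w_{i-1})=g(w_i)-g(w_0)+\mathbf 1_{i\ge N-t}\,\delta(a,b).$$
Summing over $0\le i<N$, we obtain
$$\sum_{c,d\in B}\binom w{cd}\eta(c)=\sum_{c\in B}|w|_c\,g(c)-Ng(w_0)+t\,\delta(a,b).$$
So the $\sim_2$-class of $w$ and the letter $w_0$ determine $t$. Hence $b_x^2(N)\ge(N-1)/|A|$ for all $N$, contrary to condition 1. This proves the claim.

Assign the value $g(a)$ to the start of edge $a$, and $g(a)+\eta(a)$ to its end. By the claim, this gives a well-defined function on the vertices of $\Gamma$, whose increment along $a$ is $\eta(a)$. So the linear extension of $\eta$ vanishes on $H$, that is, $M^mH\subseteq\mathbb Qz$. Since $\ker M^m\subseteq\ker M^{|A|}$, condition 3 follows.

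### 3 ⇒ 2

Now put $\tau=\sigma^{|A|}$. Some suffix $x'$ of $x$ is a walk in $\Gamma$ through all its edges, starting at a vertex $o$. View $K=\pi_1(\Gamma,o)$ as a subgroup of the free group on $B$. Since the edges have distinct labels, $\Psi$ identifies $K/[K,K]$ with $H\cap\mathbb Z^B$.

As $\tau$ preserves recurrent factors, it defines a self-map of $\Gamma$ sending edges to paths. Choose a path $c$ from $o$ to its image. Then $\psi(w)=c\,\tau(w)\,c^{-1}$ is an endomorphism of $K$. By condition 3, its image in $K/[K,K]$ is cyclic.

Let $K_1=K$ and $K_{r+1}=[K_r,K]$. The group $\psi(K)$ is cyclic modulo $K_2$, and $K_2$ is central modulo $K_3$. So $\psi(K)$ is abelian modulo $K_3$, which means that $\psi(K_2)\subseteq K_3$. By induction, $\psi(K_r)\subseteq K_{r+1}$ for all $r\ge2$. Therefore
$$\psi^k(K_2)\subseteq K_{k+2}.$$
Since $G_{k+1}$ has class at most $k+1$, the group $\mu(\psi^k(K))$ is abelian at level $k+1$. So is its conjugate $\mu(\tau^k(K))$. By Lemma 1, all elements of nonzero length in the latter group have a common direction $Z$ at level $k$.

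Fix a path from $o$ to each vertex. Every prefix of $x'$ is an element of $K$ times one of these paths. Hence every prefix of $\tau^k(x')$ equals $\tau^k(w)s$, with $w\in K$ and $s$ in a fixed finite subset of the free group. If the prefix is long, $\mu(\tau^k(w))$ has positive length, and the corresponding state is $e^{-|\mu(s)|Z}\mu(s)$.

Thus $\tau^k(x')$ has finitely many states, and its $k$-binomial complexity is bounded by (2). It is a suffix of $x$, so $b_x^k$ is bounded too.

### The binary case

If $x$ is binary and aperiodic, then $01$, $10$ and at least one of $00,11$ are recurrent. So $\Gamma$ has one vertex and $H=\mathbb Q^2$. Condition 3 becomes $\det M=0$, which is Parikh-collinearity. ∎

### Examples

**Beyond Parikh-collinearity.** The morphism $a\mapsto acb,\ b\mapsto bca,\ c\mapsto cac$ has eigenvalues $3,1,0$, so no power of it is Parikh-collinear. Here $H$ is spanned by $\Psi(ac)$ and $\Psi(bc)$, which have the same image under $M$. So all binomial complexities of its fixed points are bounded.

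**Sharpness.** Fix $k\ge1$, and put $u=\varphi^k(0)$ and $v=\varphi^k(1)$. Let $x$ be generated from $c$ by the non-growing morphism $c\mapsto cucvc,\ 0\mapsto0,\ 1\mapsto1$. Then $x=f(y)$, where $f(\alpha)=cu$, $f(\beta)=cv$, and $y$ is the fixed point of $\rho:\alpha\mapsto\alpha\beta\alpha,\ \beta\mapsto\alpha\beta\beta$.

* By Theorem A, $b_x^k$ is bounded.
* The words $\rho^n(\alpha)$ and $\rho^n(\beta)$ differ only in their last letter, so $b_y^1(3^n)\le2$. Each factor of $x$ of length $(2^k+1)(3^n+1)$ is $pf(w)s$ with $|w|=3^n$ and $|ps|=2^k+1$. By Lemma 2, $\liminf b_x^{k+1}<\infty$.
* The morphism $\rho$ preserves the excess $|w|_\alpha-|w|_\beta$. So both letters have frequency $1/2$ in $y$, while the prefix $\rho^n(\alpha)\cdots\rho(\alpha)\alpha$ has excess $n+1$. Hence $b_y^1$ is unbounded, and by Lemma 2 so is $b_x^{k+1}$.

Thus the conclusion of Theorem B cannot be strengthened to boundedness of $b^{k+1}$, and "growing" cannot be dropped from Theorem C.

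## 6. Proof of Theorem D

The implication 3 ⇒ 1 is [1, Thm. 4.2], stated in the introduction, and 1 ⇒ 2 is trivial. To prove 2 ⇒ 3 we use two more published results. Let $j\ge1$ and $q=2^j$.

**(R1)** [6, Thm. 6]. For $N\ge2q$, the value $b_{\mathbf t}^{j+1}(N)$ is $6q-3$ if $2q\mid N$, and $6q-4$ otherwise. Also, $b_{\mathbf t}^1(n)$ is $2$ for odd $n$ and $3$ for even $n>0$.

**(R2)** [1, Lem. 4.11 and Prop. 4.17]. Let $y$ be an aperiodic binary word. Cut two occurrences of factors of $\varphi^j(y)$ at the block boundaries, as $p\varphi^j(w)s$ and $p'\varphi^j(w')s'$. Here $p,p'$ are proper suffixes and $s,s'$ proper prefixes of blocks, possibly empty. Suppose that $w$ and $w'$ each contain both letters. Then the two factors are $\sim_{j+1}$-equivalent if and only if $(p,s)=(p',s')$ and $w\sim_1w'$.

The *weight* of a binary word $u$ is $|u|_1$. We write $V_w(n)=b_w^1(n)$. The weights of the length-$n$ factors of $w$ form an interval $[m_n,M_n]$, and each endpoint increases by $0$ or $1$ when $n$ increases by one. In particular, $|V_w(n+1)-V_w(n)|\le1$.

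### The case $k=1$

**Lemma 4.** *Let $w$ be aperiodic and binary. Suppose that, for all large $n$, $V_w(n)$ is $2$ for odd $n$ and $3$ for even $n$. Then $w$ is a suffix of an image under $\varphi$.*

*Proof.* For large $n$, the endpoints $m_n$ and $M_n$ increase alternately. So $m_n/n$ and $M_n/n$ tend to $1/2$. Since $m_n$ is superadditive and $M_n$ is subadditive, $m_n\le n/2\le M_n$. For large odd $n$, the weights are therefore $(n\pm1)/2$.

Put $d(i)=2|w[0,i)|_1-i$, so that $d(i)\equiv i\pmod2$. We have $|d(i+n)-d(i)|=1$ for all $i$ and all large odd $n$. In particular, $d$ is bounded. The values it takes infinitely often form an interval. By aperiodicity, this interval contains three consecutive integers $c-1,c,c+1$.

If $i\equiv c\pmod 2$, both values $c\pm1$ are taken at arbitrarily large odd distances from $i$. This forces $d(i)=c$. Hence $w[i,i+2)\in\{01,10\}$ for every such $i$. ∎

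### Abelian Rauzy graphs without recurrence

As in [1], the *abelian Rauzy graph* of order $n$ of $w$ has as vertices the $V_w(n)$ weights of its length-$n$ factors. Its edges are the triples $(a,|u|_1,b)$, where $a,b$ are letters and $aub$ is a factor of length $n+1$. Such an edge goes from $|au|_1$ to $|ub|_1$. Let $E_w(n)$ be the number of edges.

Sliding a window along $w$ traces a walk in this graph. A vertex or edge is *recurrent* if the walk uses it infinitely often.

**Lemma 5.** *Let $w$ be aperiodic and binary, and let $n\ge2$.*

(a) *The recurrent vertices form an interval of at least two integers. Between consecutive ones, both edges are recurrent.*

(b) *If $V_w(n)=2$, then*
$$4\le V_w(n+1)+2\le E_w(n)\le V_w(n-1)+V_w(n+1)\le6.$$

(c) *$E_w(n)\ge V_w(n)+2$.*

*Proof.* (a) The walk moves by at most one at each step. If it were eventually constant, we would have $w_{i+n}=w_i$ for all large $i$. This argument also covers $n=1$.

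(b) Let the vertices be $m$ and $m+1$. Both edges $(0,m,1)$ and $(1,m,0)$ occur. They give weight $m$ at length $n-1$ and weight $m+1$ at length $n+1$. There are four possible loops.

* The loops $(0,m,0)$ and $(1,m,1)$ correspond exactly to the other weights at length $n+1$. So $V_w(n+1)-1$ of them occur.
* The loops $(0,m+1,0)$ and $(1,m-1,1)$ correspond to the other weights at length $n-1$ that occur at a positive position. At least one occurs, by (a), and at most $V_w(n-1)-1$ do.

Adding these counts proves (b).

(c) Let $v$ be the number of recurrent vertices, and pass to a suffix that uses only recurrent edges. If $v=2$, there are at least $4$ such edges by (b). If $v\ge3$, there are $2(v-1)$ non-loops. There is also a loop, since otherwise $w_{i+n}=1-w_i$ for all large $i$. In both cases at least $v+2$ edges are recurrent. Each non-recurrent vertex supplies one further outgoing edge. ∎

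### The induction step

Suppose that $x$ is aperiodic, is a suffix of an image under $\varphi^j$, and satisfies $b_x^{j+1}(N)=b_{\mathbf t}^{j+1}(N)$ for large $N$. We show that $x$ is a suffix of an image under $\varphi^{j+1}$. Together with Lemma 4, this proves Theorem D.

Write $x=p\varphi^j(z)$, where $p$ is a suffix of some $\varphi^j(a)$ and $\ell=|p|<q$. Put $y=az$ if $\ell>0$, and $y=z$ if $\ell=0$. Both words are aperiodic, and $x$ is a suffix of $\varphi^j(y)$. Define
$$\Delta(n)=E_y(n)-E_z(n)\in\{0,1\}.$$
Let $L_w(n)$ count the pairs $(c,|u|_1)$ such that $c$ is a letter and $cu$ is a factor of $w$ of length $n+1$. Define $R_w(n)$ in the same way using factors $uc$.

By Lemma 2, $V_z(n)\le b_x^{j+1}(qn)$, so $V_z$ is bounded. Since both letters occur infinitely often, all long factors of $y$ contain both. Thus (R2) applies. From now on, $n$ is large.

We count classes as in [1, Prop. 5.5], but keep track of the prefix $p$. Sort the factors of $x$ by the length $i\in\{0,\dots,q-1\}$ of their initial partial block. Those with $1\le i\le\ell$ arise from the factors of $y$, and the others from the factors of $z$. A nonempty partial block determines its letter.

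At length $qn$, the contribution is $V(n)$ for $i=0$ and $E(n)$ for each $i>0$. So (R1) gives
$$V_z(n)+(q-1)E_z(n)+\ell\Delta(n)=\begin{cases}6q-3,&n\text{ even},\\ 6q-4,&n\text{ odd}.\end{cases}\tag{4}$$
At length $qn+r$ with $0<r<q$, the contributions are as follows, and they sum to $6q-4$.

| $i=0$ | each $0<i<r$ | $i=r$ | each $r<i<q$ |
|---|---|---|---|
| $R(n)$ | $E(n+1)$ | $L(n)$ | $E(n)$ |

**Claim.** *$V_z(n)=2$ for all large odd $n$.*

Suppose that $n$ is large and odd with $V_z(n)\ge3$. By (4), $E_z(n)\le5$. Lemma 5(c) and (4) then force
$$V_z(n)=3,\qquad E_z(n)=5,\qquad \ell\Delta(n)=q-2.\tag{5}$$

*Case $q\ge4$.* Here $\ell=q-2$ and $E_y(n)=6$. Consider (4) at the even integer $n+1$.

If $E_z(n+1)\le5$, then $V_z(n+1)\le3$, and the left side is at most $3+5(q-1)+(q-2)=6q-4$. So $E_z(n+1)\ge6$. If $E_y(n+1)\ge7$, the left side is then at least $2+6(q-1)+(q-2)>6q-3$. Hence $E_y(n+1)=E_z(n+1)=6$.

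So $y$ and $z$ have the same edges at order $n+1$. Forgetting the last coordinate gives $L_y(n)=L_z(n)$. The table now gives
$$b_x^{j+1}(qn+1)=R_z(n)+L_z(n)+6(q-3)+5,$$
$$b_x^{j+1}(qn+q-1)=R_z(n)+L_z(n)+6(q-2).$$
These numbers differ, although both must equal $6q-4$. This is a contradiction.

*Case $q=2$.* For every large $n'$, the counts read
$$V_z(n')+E_y(n')=8+\mathbf 1_{n'\text{ even}},\qquad R_z(n')+L_y(n')=8.\tag{6}$$
By (5), $E_y(n)=5$.

Suppose first that all three vertices $m-1,m,m+1$ of $z$ at order $n$ are recurrent. The four non-loop edges between them give $R_z(n)\ge4$. They also give the four pairs
$$(0,m),\quad(1,m-1),\quad(0,m+1),\quad(1,m)$$
counted by $L_y(n)$. By (6) there are no other such pairs, so $V_y(n+1)=2$. Lemma 5(b) gives $V_z(n+1)+E_y(n+1)\le2+6$, contradicting (6).

Hence exactly two vertices are recurrent. By Lemma 5(b), applied to a suffix, at least four edges are recurrent. The walk of $y$ must leave the non-recurrent vertex, and this accounts for the fifth edge. So no edge enters that vertex, and it is visited only at position $0$ of $y$. Since it is a vertex for $z$, we must have $\ell=0$ and $y=z$.

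Let $z'$ be $z$ without its first letter. We have shown that $V_{z'}(n)=2$ and $E_{z'}(n)=4$. Lemma 5(b) then gives $V_{z'}(n+1)=2$. We also have $V_{z'}(n+2)=2$: either $V_z(n+2)=2$, or the argument just given applies to the odd integer $n+2$.

By Lemma 5(b), $E_{z'}(n+1)\le4$. Restoring the first letter adds at most one vertex and one edge. So $V_z(n+1)+E_y(n+1)\le3+5$, contradicting (6). The claim is proved.

**Conclusion.** Let $n$ be large and even. The claim gives $V_z(n)\le3$. If $V_z(n)=2$, then $E_z(n)\le4$ by Lemma 5(b), and the left side of (4) is at most $2+5(q-1)<6q-3$. So $V_z(n)=3$.

By Lemma 4, $z$ is a suffix of an image under $\varphi$. By [1, Thm. 4.2], the word $\varphi^j(z)$ therefore has the same $(j+1)$-binomial complexity as $\mathbf t$. Thus (4) also holds with $\ell$ replaced by $0$, and subtracting gives $\ell\Delta(n)=0$ for all large $n$.

So $y$ and $z$ have the same edges, and hence the same vertices, at all large orders. Lemma 4 now applies to $y$, which is therefore a suffix of an image under $\varphi$. Since $x$ is a suffix of $\varphi^j(y)$, it is a suffix of an image under $\varphi^{j+1}$. ∎

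## References

1. M. Rigo, M. Stipulanti, M. A. Whiteland, *Characterizations of families of morphisms and words via binomial complexities*, European J. Combin. 118 (2024); arXiv:2201.04603.
2. J. Cassaigne, G. Richomme, K. Saari, L. Q. Zamboni, *Avoiding Abelian powers in binary words with bounded Abelian complexity*, Internat. J. Found. Comput. Sci. 22 (2011).
3. M. Rigo, P. Salimov, *Another generalization of abelian equivalence: binomial complexity of infinite words*, Theoret. Comput. Sci. 601 (2015).
4. B. Manvel, A. Meyerowitz, A. Schwenk, K. Smith, P. Stockmeyer, *Reconstruction of sequences*, Discrete Math. 94 (1991).
5. G. Richomme, K. Saari, L. Q. Zamboni, *Abelian complexity of minimal subshifts*, J. London Math. Soc. 83 (2011).
6. M. Lejeune, J. Leroy, M. Rigo, *Computing the $k$-binomial complexity of the Thue–Morse word*, J. Combin. Theory Ser. A 176 (2020).
7. M. Golafshan, M. Rigo, M. A. Whiteland, *Computing the $k$-binomial complexity of generalized Thue–Morse words*, arXiv:2412.18425.
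8. M. Rigo, M. Stipulanti, M. A. Whiteland, *Automatic abelian complexities of Parikh-collinear fixed points*, arXiv:2405.18032.
9. L. Vivion, *New examples of words for which binomial complexities and subword complexity coincide*, arXiv:2509.11172.
10. M. A. Whiteland, *Equations over the $k$-binomial monoids*, Proc. WORDS 2021.
11. C. Reutenauer, *Free Lie Algebras*, Oxford University Press, 1993.
12. M. Lejeune, M. Rigo, M. Rosenfeld, *The binomial equivalence classes of finite words*, Internat. J. Algebra Comput. 30 (2020).
13. J. E. Anderson, I. F. Putnam, *Topological invariants for substitution tilings and their associated $C^*$-algebras*, Ergodic Theory Dynam. Systems 18 (1998).
14. B. Host, *Valeurs propres des systèmes dynamiques définis par des substitutions de longueur variable*, Ergodic Theory Dynam. Systems 6 (1986).
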